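\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}
\theoremstyle{definition}
\newtheorem{myexam}{Example}[section]

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\S{\mathcal S}
\def\G{\mathscr G}
\def\HH{\mathscr H}
\def\La{\Lambda}
\def\veps{\varepsilon}
\def\wt{\widetilde}
\def\var{\mathrm{var}}
\def\one{\mathbf 1}
\newcommand\ea{{\veps,\alpha}}
\newcommand{\fin}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Sharp noise thresholds in the averaging principle for two time-scale regime-switching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
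\maketitle

\begin{abstract}
We consider a diffusion with noise intensity $\veps$, fully coupled to a jump process which runs at speed $1/\alpha$ on a countable state space. Mao and Shao proved a weak averaging principle along subsequences, assuming an integrable rate of ergodicity and a Lyapunov condition. We show that their assumptions force the limit system to have a unique solution, to which the slow process converges strongly at an explicit rate. We then determine exactly when the Lyapunov condition can be removed. The averaging principle holds for all systems with an integrable rate if and only if $\veps=O(\alpha^{2/3})$. For the rate $t^{-p}$, $p>1$, the necessary and sufficient condition is $\veps=o(\alpha^{2/(2p+1)})$, and for an exponential rate it is $\veps\log^2(1/\alpha)\to0$.
\end{abstract}

\section{Introduction}

Let $\S$ be a finite or countably infinite set and let $\veps,\alpha\in(0,1)$. This work is concerned with the process $(X_t^\ea,Y_t^\ea)$ on $\R^d\times\S$ whose slow component solves
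\begin{equation}\label{o-1}
\d X_t^\ea=b(X_t^\ea,Y_t^\ea)\d t+\sqrt\veps\,\sigma(X_t^\ea,Y_t^\ea)\d W_t,\qquad (X_0^\ea,Y_0^\ea)=(x_0,i_0),
\end{equation}
and whose fast component jumps according to
\begin{equation}\label{o-2}
\p(Y_{t+s}^\ea=j\,|\,Y_t^\ea=i,\,X_t^\ea=x)=\alpha^{-1}q_{ij}(x)s+o(s),\qquad j\neq i,\ s\downarrow0.
\end{equation}
The Markov chain with generator $Q(x)=(q_{ij}(x))$ is called the chain \emph{frozen} at $x$. Its semigroup and invariant probability measure are denoted by $P_t^x$ and $\pi^x$. As $\veps,\alpha\to0$, one expects $X^\ea$ to follow the limit system
\begin{equation}\label{ode}
\d\bar X_t=\bar b(\bar X_t)\d t,\quad \bar X_0=x_0,\qquad \bar b(x)=\sum\nolimits_{i\in\S}b(x,i)\pi_i^x.
\end{equation}
We ask how far this follows from the ergodicity of the frozen chains alone.

We first recall the closest results. For finite $\S$, averaging and large deviations were obtained by Faggionato, Gabrielli and Ribezzi Crivellari \cite{FGC} and by Budhiraja, Dupuis and Ganguly \cite{BDG}. Mao and Shao \cite{MS} treated infinite $\S$. They proved $L^1$-convergence when the frozen chains are strongly ergodic uniformly in $x$. They also considered the weaker bound $\|P_t^x(i,\cdot)-\pi^x\|_\var\le\theta(i)\eta_t$, with $\eta$ integrable and $\theta$ a common Lyapunov function. In that case they showed that $\bar b$ is $1/2$-H\"older continuous and that weak limit points solve \eqref{ode}, while uniqueness for \eqref{ode} remained an additional hypothesis. Later, Sun and Xie \cite{SX} used the Poisson equation to obtain the optimal strong order $1/2$ for a model with $\veps=1$ and $\sigma=\sigma(x)$, again under uniform strong ergodicity. Wang and Shao \cite{WS} studied fast diffusions which are strongly ergodic in the total variation or Wasserstein distance.

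Our first result, Theorem \ref{thm-1}, keeps the weaker assumptions of \cite{MS}. It shows that \eqref{ode} is then always well posed, and it gives a rate of convergence in every $L^m$, uniformly on bounded time intervals. Its ingredients are familiar: a weighted norm as in Hairer and Mattingly \cite{HM}, a logarithmic perturbation bound of the kind found in \cite{FHL,RS}, and a truncated form of the Poisson equation used in \cite{SX}.

Our main result, Theorem \ref{thm-2}, removes the Lyapunov condition. The relative size of $\veps$ and $\alpha$, which plays no role in \cite{MS}, then decides whether averaging holds. We find the exact threshold for the class of all integrable rates, for each integrable polynomial rate, and for each exponential or stretched exponential rate. The dimension is arbitrary, and $\sigma$ may be degenerate and may depend on both variables. The obstruction resembles the failure of containment for adaptive Markov chains \cite{RR,CGL}. Here, however, it can be produced by the Brownian noise alone.

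The thresholds can be guessed as follows. During an excursion of the fast chain lasting $\ell$ units of its own time, the noise moves the slow variable by about $\delta=\sqrt{\veps\alpha\ell}$. Lipschitz rates allow such an excursion to begin at rate $\delta$ at some points $x$, and to fall into a deep trap at rate $\delta$ at other points, a distance $\delta$ away. No frozen chain takes both steps, but the coupled chain does so at rate $\ell\delta^2$. Over a time $1/\alpha$ this matters once $\veps\ell^2$ is of order one, and the rate of ergodicity permits it when $\ell\delta\lesssim\eta_\ell$.

The main work is to show that nothing worse can happen. The difficulty is that the fast chain chooses the direction of the noise through $\sigma$, so an excursion might steer the slow variable towards its own trap. To exclude this, we freeze the chain at a point from which part of the past noise has been withheld. The withheld noise stays conditionally Gaussian and blurs the steering.

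Section \ref{sec-2} contains the assumptions and the statements. Section \ref{coupling} constructs the coupling just described and proves the key estimate. The main results are proved in Section \ref{argument}.

\section{Statement of main results}\label{sec-2}

We use the conditions of \cite{MS} and keep their labels. The total variation norm is the $\ell^1$-norm on $\S$.
\begin{itemize}
\item[(A1)] For all $x,y,i$, $|b(x,i)-b(y,i)|+\|\sigma(x,i)-\sigma(y,i)\|\le K_1|x-y|$ and $|b(x,i)|+\|\sigma(x,i)\|\le K_2$.
\item[(A2)] Every $Q(x)$ is conservative and irreducible, and $\sup_i\sum_{j\ne i}\sup_xq_{ij}(x)<\infty$.
\item[(A3)] For all $x,y$, $\sup_i\sum_{j\ne i}|q_{ij}(x)-q_{ij}(y)|\le K_3|x-y|$.
\end{itemize}
The system \eqref{o-1}, \eqref{o-2} is then well posed; see \cite{MS}. The remaining conditions concern ergodicity.
\begin{itemize}
\item[(A4)] $\sup_{x,i}\|P_t^x(i,\cdot)-\pi^x\|_\var\le c_1\e^{-\lambda_1t}$ for some $c_1,\lambda_1>0$ and all $t>0$.
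\item[(A5)] There are $\theta:\S\to(0,\infty)$ and a decreasing integrable $\eta:[0,\infty)\to[0,2]$ with $\|P_t^x(i,\cdot)-\pi^x\|_\var\le\theta(i)\eta_t$ for all $t,x,i$.
\item[(L)] The function $\theta$ in (A5) satisfies $Q(x)\theta\le-c_2\theta+c_3$ for some $c_2,c_3>0$ and all $x$.
\end{itemize}
Condition (A4) implies (A5) and (L) with a constant $\theta$. Put $\omega(r)=r\log(\e/r)$ for $0\le r\le1$ and $\omega(r)=1$ for $r\ge1$.

\begin{myprop}\label{prop-1}
Under (A2), (A3) and (A5), $x\mapsto\pi^x$ is uniformly continuous. If (L) also holds, there are $C,\lambda>0$ such that for all $t,x,y,i$,
\begin{equation}\label{loglip}
\|P_t^x(i,\cdot)-\pi^x\|_\var\le C(1+\theta(i))\e^{-\lambda t},\qquad \|\pi^x-\pi^y\|_\var\le C\omega(|x-y|).
\end{equation}
\end{myprop}

Together with (A1), this gives $|\bar b(x)-\bar b(y)|\le K_4\,\omega(|x-y|)$ for some $K_4$. We write $\|\cdot\|_m$ for the norm of $L^m(\p)$.

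\begin{mythm}\label{thm-1}
Assume (A1)--(A3), (A5) and (L). Then \eqref{ode} has exactly one solution. For all $T>0$ and $m\ge2$ there is $C$ such that
\begin{equation}\label{rate}
\Big\|\sup_{t\le T}|X_t^\ea-\bar X_t|\Big\|_m\le C(\veps+\alpha)^{\frac12\exp(-K_4T)},\qquad \veps,\alpha\in(0,1).
\end{equation}
If $\bar b$ is Lipschitz continuous, the right side can be replaced by $C\sqrt{\veps+\alpha}$.
\end{mythm}

The last assertion applies under (A4), since $\pi^x$ is then Lipschitz in $x$ \cite[Proposition 2.1]{MS}. The order $\sqrt{\veps+\alpha}$ is attained by a symmetric two-state chain with $b=\pm1$ and $\sigma=1$. In general, neither the logarithm in \eqref{loglip} nor the exponential decay of the exponent in \eqref{rate} can be avoided.

\begin{myexam}\label{exam-1}
Let $d=1$, $\S=\{0,1,\dots\}$, $x_0=0$, $i_0=0$ and $\sigma=1$. For $n\ge1$ put
\[
q_{n,n-1}=1,\quad q_{0n}(x)=2^{-n}+\mathrm{Leb}\big((2^{-n},2^{1-n}]\cap(-\infty,x]\big),\quad b(x,n)=1,\quad b(x,0)=-2,
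\]
and allow no other jumps. The assumptions of Theorem \ref{thm-1} hold and $\bar X\equiv0$. However, $\bar b(x)-\bar b(0)\ge\frac15x\log(1/x)$ on $(0,1)$, and $\E|X_T^{\veps,\veps^2}|\ge c_T\,\veps^{\frac12\exp(-T/10)}$ for some $c_T>0$ and all small $\veps$.
\end{myexam}

We now drop (L). Let $\mathcal X_T$ be the set of solutions of \eqref{ode} on $[0,T]$, which is nonempty because $\bar b$ is bounded and continuous. We say that the \emph{averaging principle holds along} a sequence $(\veps_k,\alpha_k)\to(0,0)$ if, for every $T>0$,
\begin{equation}\label{AP}
\inf_{\bar X\in\mathcal X_T}\ \sup_{t\le T}|X_t^{\veps_k,\alpha_k}-\bar X_t|\longrightarrow0\quad\text{in probability}.
\end{equation}
By (A1), this is equivalent to convergence in every $L^m$. Since the laws of $X^\ea$ are tight, it is also equivalent to the conclusion of \cite[Theorem 2.4]{MS} that every weak limit point is carried by $\mathcal X_T$.

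\begin{mythm}\label{thm-2}
Let $(\veps_k,\alpha_k)\to(0,0)$, and consider systems satisfying (A1)--(A3) and (A5). The averaging principle holds along this sequence
\begin{itemize}
\item[\rm(a)] for all such systems if and only if $\veps_k=O(\alpha_k^{2/3})$;
\item[\rm(b)] for all such systems with $\eta_t=(1+t)^{-p}$, where $p>1$ is given, if and only if $\veps_k=o\big(\alpha_k^{2/(2p+1)}\big)$;
\item[\rm(c)] for all such systems with $\eta_t=\exp(-\lambda t^\beta)$, where $\lambda>0$ and $0<\beta\le1$ are given, if and only if $\veps_k=o\big((\log(1/\alpha_k))^{-2/\beta}\big)$.
\end{itemize}
\end{mythm}

The three necessity statements come from one construction, in which the limit system is trivial.

\begin{myprop}\label{prop-2}
Let $\eta:[0,\infty)\to(0,2]$ be decreasing, integrable and log-convex, and let $(\veps_k,\alpha_k)\to(0,0)$. Suppose that for some $c>0$ the integers $\ell_k=\lfloor c\veps_k^{-1/2}\rfloor$ satisfy $\alpha_k\ell_k=O(\eta_{\ell_k}^2)$ along a subsequence. Then there is a system satisfying (A1)--(A3) and (A5) with this $\eta$, and with
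\[
d=1,\qquad x_0=0,\qquad\sigma\equiv1,\qquad b(x,i)=b(i),\qquad\bar b\equiv0,
\]
for which $\sup_{t\le3}|X_t^{\veps_k,\alpha_k}|$ does not tend to $0$ in probability.
\end{myprop}

In particular, (L) cannot be deleted from \cite[Theorem 2.4]{MS}, even when $\eta$ is exponential.

\section{Construction of the coupling processes}\label{coupling}

We pass to the time scale of the fast process. Put $v=\veps\alpha$, $\tilde b=b-\bar b$ and $(Z_t,\La_t)=(X^\ea_{\alpha t},Y^\ea_{\alpha t})$. Then $\La$ has rates $Q(Z_t)$, and for a Brownian motion $B$,
\begin{equation}\label{Z}
\d Z_t=\alpha b(Z_t,\La_t)\d t+\sqrt v\,\sigma(Z_t,\La_t)\d B_t.
\end{equation}
As in \cite{MS}, chains are coupled through a common Poisson random measure. Let $\mathcal N$ be such a measure on $\R_+\times\S\times\R_+$, with unit intensity and independent of $B$. A chain at $i$ whose current parameter is $y$ jumps to $k\ne i$ at an atom $(t,k,u)$ if $u<q_{ik}(y)$. Two chains at the same state $i$, with parameters $x$ and $y$, then separate at rate
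\begin{equation}\label{sep}
\sum\nolimits_{k\ne i}|q_{ik}(x)-q_{ik}(y)|\le K_3|x-y|.
\end{equation}
In particular, under (A5),
\begin{equation}\label{pert}
\|P_t^x(i,\cdot)-P_t^y(i,\cdot)\|_\var\le2K_3t|x-y|,\quad \|\pi^x-\pi^y\|_\var\le2K_3t|x-y|+2\theta(i_0)\eta_t.
\end{equation}
Thus $\pi^x$ is uniformly continuous in $x$.

For the rest of this section we assume (A1)--(A3) and (A5). We also assume $Q=Q\circ\Pi$, where $\Pi$ is the projection onto a closed ball; this is removed in Section \ref{argument}. By compactness, $\{\pi^x\}$ is tight, and $\pi_i^x$ and $\int_0^1P_t^x(i_0,i)\d t$ are bounded away from zero for each fixed $i$. The pair $(\veps,\alpha)$ runs through a sequence satisfying the condition in case (a), (b) or (c) of Theorem \ref{thm-2}, with the corresponding $\eta$. We discard finitely many terms when necessary. Constants $C$ do not depend on $\veps$, $\alpha$ or the starting point.

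\subsection{Estimates for the frozen chains}

Let $\p_i^x$ be the law of the chain frozen at $x$ and started at $i$. Set
\[
\tau^\circ=\inf\{t\ge0:\La_t=i_0\},\qquad\tau=\inf\{t\ge1:\La_t=i_0\}.
\]
A path from $i_0$ run until $\tau$ is called a \emph{cycle}. For bounded $\varphi$, the renewal--reward theorem gives
\begin{equation}\label{cycle}
\E_{i_0}^x\int_0^\tau\varphi(\La_t)\d t=\pi^x(\varphi)\,\E_{i_0}^x\tau.
\end{equation}

\begin{mylem}\label{lem-tail}
We have $\sup_x\E^x_{i_0}[\tau^2;\tau>t]\to0$ as $t\to\infty$, and
\[
\Upsilon(F):=\sup_x\E^x_{i_0}\int_0^\tau t\,\one_{\{\La_t\notin F\}}\d t\longrightarrow0\quad\text{as the finite set $F$ increases to $\S$}.
\]
Moreover, $\sup_x\p^x_{i_0}(\tau>t)$ is at most $Ct^{-p-1}$ in case (b), and at most $C\exp(-\gamma t^\beta)$ for some $\gamma>0$ in case (c).
\end{mylem}

\noindent\textbf{Argument.} Fix $x$ and put
\[
h(t)=\sum_{k\ne i_0}q_{i_0k}(x)\p_k^x(\tau^\circ>t),\qquad\bar h(t)=\int_t^\infty h(s)\d s,\qquad u(t)=P_t^x(i_0,i_0).
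\]
Decomposing at the last exit from $i_0$ gives $\p^x_{i_0}(\tau>1+t)\le h(t)$ and $u+u*h=1$. Letting $t\to\infty$ yields $\pi^x_{i_0}(1+\bar h(0))=1$. Hence $\bar h(0)\le C$, and $\bar u=u-\pi^x_{i_0}$ satisfies
\begin{equation}\label{renew}
\bar u+\bar u*h=\pi_{i_0}^x\bar h.
\end{equation}
Since $|\bar u|\le\theta(i_0)\eta$, and both $\eta$ and $h$ are decreasing,
\begin{equation}\label{hbar}
\bar h(t)\le C\eta_t+C(\eta*h)(t)\le C\eta_{t/2}+Ch(t/2)\le C\eta_{t/2}+Ct^{-1}\bar h(t/4).
\end{equation}
Thus $\bar h(t)\to0$ uniformly in $x$. Integrating the middle bound shows that $\int_t^\infty\bar h\to0$ uniformly in $x$. As $\E^x_{i_0}((\tau-1-t)^+)^2\le2\int_t^\infty\bar h$, the first assertion follows. By \eqref{cycle}, $\Upsilon(F)\le\sup_x\{\E^x_{i_0}[\tau^2;\tau>t]+Ct\pi^x(F^c)\}$ for every $t$, which gives the second.

In case (b), finitely many iterations of \eqref{hbar} give $\bar h(t)\le Ct^{-p}$, so $h(t)\le Ct^{-p-1}$. In case (c), let $\psi(t)=\exp(\gamma(1+t\wedge n)^\beta-\gamma)$ with $0<\gamma\le\lambda/2$. This function is bounded and submultiplicative, $\psi'\le\gamma\psi$, and $\int\psi\eta\le C$ uniformly in $n$ and $\gamma$. The first inequality of \eqref{hbar} and integration by parts give
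\[
\int\psi\bar h\le C+C\int\psi h,\qquad\int\psi h\le\bar h(0)+\gamma\int\psi\bar h<\infty.
\]
For small $\gamma$ we obtain $\int\psi h\le C$. Let $n\to\infty$ and use that $h$ is decreasing. \fin

We next choose the scales. In cases (a), (b), (c) respectively, let
\[
\ell=c\,\alpha^{-1/3},\qquad\ell=c^{-1}\alpha^{-1/(2p+1)},\qquad\ell=c^{-1}(\log(1/\alpha))^{1/\beta},
\]
where $c\to0$ along our sequence. If $c$ decreases slowly enough, then
\begin{equation}\label{ell}
\ell\ge\log(1/\alpha),\qquad\veps\ell^2+\alpha\ell^3\to0,\qquad\sup_x\E_{i_0}^x[\tau^{3/2};\tau>\ell]=o(\ell\sqrt\alpha).
\end{equation}
The last relation follows from Lemma \ref{lem-tail}. In case (a), for instance, the expectation is at most $\ell\sqrt\alpha\,c^{-3/2}\E^x_{i_0}[\tau^2;\tau>\ell]$. Define
\begin{gather*}
\delta=\alpha\ell+\sqrt{v\ell},\qquad M=\sqrt{\ell/\alpha},\qquad L=\alpha^{-1/2}\wedge v^{-1/3},\\
\Psi=\sup_x\E_{i_0}^x\big[\alpha\tau^2+\sqrt v\,\tau^{3/2};\tau>\ell\big].
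\end{gather*}
Since $M\delta=\sqrt{\alpha\ell^3}+\sqrt{\veps\ell^2}$ and $L\sqrt{v\ell}\le(\veps\ell^2)^{1/6}(\alpha\ell)^{1/6}$, we get from \eqref{ell} and Lemma \ref{lem-tail} that
\begin{equation}\label{scales}
\begin{gathered}
\ell\le L\le M,\qquad\alpha M\to0,\qquad M\delta\to0,\qquad M\sup_x\p_{i_0}^x(\tau>\ell)\to0,\\
L\delta\le2\alpha^{1/9},\qquad\ell\delta=o(\alpha M),\qquad\ell\delta^2+\Psi=o(\alpha).
\end{gathered}
\end{equation}

Let $\phi(t)=1\wedge(\alpha t^2+\sqrt v\,t^{3/2})$, so that $\phi(\ell)\le\ell\delta$ and $\phi=1$ on $[L,\infty)$. Put $f(y,i)=\E_i^y[\phi(\tau^\circ);\tau^\circ>\ell]$ and
\[
g(x,y,i)=\sum_{k\ne i}\Big\{\big(q_{ik}(y)-q_{ik}(x)\big)^+f(y,k)+\big(q_{ik}(x)-q_{ik}(y)\big)^+f(y,i)\Big\}.
\]
Thus $g$ is the rate at which chains with parameters $x$ and $y$ separate, weighted by the value of $f$ at the state in which the second chain is left.

\begin{mylem}\label{lem-g}
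{\rm(i)} Started at $(y,i)$, the coupled process $(Z,\La)$ satisfies
\[\p(\La_t\ne i_0\text{ for all }t\le L)\le C\ell\delta+Cf(y,i).\]
{\rm(ii)} For $s>0$, $\E_{i_0}^x\int_0^{\tau\wedge s}g(x,y,\La_t)\d t\le\Psi+Cs|x-y|^2$. For each finite $F\subset\S$ and all $i\in F$, $g(x,y,i)\le C_F(\Psi+|x-y|^2)$.

\noindent{\rm(iii)} There is a function $\hat g$, which is $C$-Lipschitz in $y$, such that
\[0\le\hat g(x,y,i)\le g(x,y,i)\le\hat g(x,y,i)+CL^9|x-y|^{10}.\]
\end{mylem}

\noindent\textbf{Argument.} (i) Couple $\La$ with the chain frozen at $y$, and let $Z'$ solve \eqref{Z} with the frozen chain in place of $\La$. Then $Z=Z'$ until the chains separate. Given the frozen chain, $|Z'_t-y|$ has mean at most $C(\alpha t+\sqrt{vt})$. By \eqref{sep}, the probability in question is at most
\[
\p_i^y(\tau^\circ>L)+C\,\E_i^y\int_0^{\tau^\circ\wedge L}(\alpha t+\sqrt{vt})\d t\le C\,\E_i^y\phi(\tau^\circ)\le C\ell\delta+Cf(y,i).
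\]

(ii) Couple the frozen chains $\La^x,\La^y$ from $i_0$. Let $\tau^x,\tau^y$ be their cycle lengths and $\zeta$ their separation time. By the compensation formula, the part of the integral before $\zeta$ has mean $\E[f(y,\La_\zeta^y);\zeta\le\tau^x\wedge s]$. On this event $\tau^y\ge\zeta$, so $\La^y$ needs time at most $\tau^y$ to reach $i_0$ after $\zeta$. The function $\phi(t)\one_{\{t>\ell\}}$ is increasing, so the strong Markov property bounds this mean by $\E[\phi(\tau^y);\tau^y>\ell]\le\Psi$. Since $g\le K_3|x-y|$, the part after $\zeta$ has mean at most
\[
K_3s|x-y|\,\p(\zeta\le\tau^x)\le K_3^2s|x-y|^2\,\E\tau^x.
\]
For the pointwise bound take $s=1$ and recall that $\tau\ge1$.

(iii) The random variable defining $f$ lies in $[0,1]$ and depends only on the path up to time $L$. Hence $f(\cdot,i)$ is $K_3L$-Lipschitz, and
\[
g(x,y,i)-g(x,y',i)\le\big(K_3+K_3^2L|x-y|\big)|y-y'|.
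\]
Therefore $\hat g(x,y,i)=\inf_{y'}\{g(x,y',i)+(K_3+K_3^2)|y-y'|\}$ equals $g$ when $L|x-y|\le1$. Otherwise use $g\le K_3|x-y|$. \fin

The bound in (ii) is quadratic in $|x-y|$, but it requires $y$ to be independent of the cycle. The next lemma lets us reduce to that situation.

\subsection{A Gaussian comparison}

All matrices below are nonnegative definite, and $K=2^{d+1}$. The matrix $A\wedge\varrho^2$ is obtained from $A$ by truncating its eigenvalues at $\varrho^2$. Part (i) is a variant of the determinant argument known as the elliptical potential lemma; see \cite{APS}.

\begin{mylem}\label{lem-gauss}
{\rm(i)} Let $A_n\le\varrho^2I$, $\Sigma_0=0$ and $\Sigma_{n+1}=(\Sigma_n+A_n)\wedge\varrho^2$. Let $r_n$ be the least $r\ge0$ with $A_n\le K(\Sigma_n+r^2I)$. Then
\[
\#\{n:r_n>s\}\le d\log_2(1+\varrho^2/s^2)\quad(s>0),\qquad\sum\nolimits_nr_n\le C\varrho.
\]
{\rm(ii)} If $A\le K(\Sigma+r^2I)$, $0<w\le1$, and $\varphi\ge0$ is Lipschitz, then
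\[
\int\varphi\,\d N(0,w\Sigma+A)\le Cw^{-d/2}\Big(\int\varphi\,\d N(0,(K+1)\Sigma)+r\,\mathrm{Lip}(\varphi)\Big).
\]
\end{mylem}

\noindent\textbf{Argument.} (i) The ordered eigenvalues of $\Sigma_n$ are nondecreasing in $n$. Hence so is $\det(\Sigma_n+s^2I)$, which lies in $[s^{2d},(s^2+\varrho^2)^d]$. If $r_n>s$, then $\det(\Sigma_n+A_n+s^2I)\ge K\det(\Sigma_n+s^2I)$. Since $\Sigma_n+A_n\le2\varrho^2I$, truncation at most halves each eigenvalue. The determinant therefore at least doubles at such a step. This gives the first bound, and integration in $s$ gives the second.

(ii) By continuity we may take $r>0$. Put $\Gamma=\Sigma+r^2I$. Since $w\Gamma\le w\Gamma+A\le(K+1)\Gamma$, comparison of densities gives
\[
N(0,w\Gamma+A)\le((K+1)/w)^{d/2}N(0,(K+1)\Gamma).
\]
Replacing $\Gamma$ by $\Sigma$ in either Gaussian measure changes the integral of $\varphi$ by at most $Cr\,\mathrm{Lip}(\varphi)$. \fin

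We shall also \emph{split} Gaussian vectors. Suppose that $V\sim N(0,\Gamma)$ and $\Gamma=\sum_j\Gamma_j$. Take fresh independent vectors $\xi_j\sim N(0,\Gamma_j)$, and let $\Gamma^\dagger$ be the pseudo-inverse of $\Gamma$. Then the vectors $V^j=\xi_j+\Gamma_j\Gamma^\dagger(V-\sum_k\xi_k)$ are independent, have laws $N(0,\Gamma_j)$, and sum to $V$. The auxiliary randomness used for splitting is independent of $(B,\mathcal N)$. We add it to the initial $\sigma$-field, which preserves the strong Markov property of $(Z,\La)$.

\subsection{The key estimate}

\begin{mylem}[Key lemma]\label{lem-key}
For the process $(Z,\La)$ started at $(z,i_0)$ there is a stopping time $\varsigma\le3M$ such that, uniformly in $z\in\R^d$,
\begin{equation}\label{key}
\p(\La_\varsigma\ne i_0)=o(\alpha M),\qquad\p(\varsigma<M)\to0,\qquad\E\Big|\int_0^\varsigma\tilde b(Z_t,\La_t)\d t\Big|=o(M).
\end{equation}
\end{mylem}

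\noindent\textbf{Argument of Lemma \ref{lem-key}.} Noise that has been withheld for a long time is distorted by the dependence of $\sigma$ on $x$. We therefore store it at several levels, which are emptied at different frequencies.

Let $J\ge1$ be the least integer with $M^{(3/4)^{J-1}}\le\ell^3$. For $1\le j\le J$ put
\[
M_j=M^{(3/4)^{J-j}},\qquad\ell_j=(3/4)^{J-j}\ell,\qquad w_j=\tfrac12(J+1-j)^{-4}.
\]
Then $\ell\le M_1\le\ell^3$, $\sum w_j\le1$, $\sum\sqrt{w_j}\le2$ and $\sum w_j^{-d/2}\ell_j\le C\ell$. Moreover,
\begin{equation}\label{levels}
(\Psi+\alpha^2)\sum_jw_j^{-d/2}=o(\alpha),\qquad\sup_x\E_{i_0}^x(\tau-\ell_j)^+\le C\ell^2/M_j\quad(j<J).
\end{equation}
Indeed, in case (a) we have $J=1$ when $c$ decreases slowly. In case (b), $M\le\ell^{p+1}$, so $J$ is bounded and the expectation is at most $C\ell^{-p}\le C\ell/M$. In case (c), $J=O(\log\log(1/\alpha))$ and $\Psi\le C\alpha^2$. The expectation is then at most $C\exp(-\frac\gamma2(3/4)^{J-j}\ell^\beta)\le C/M_j$, because $\ell^\beta/\log M\to\infty$.

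\medskip\noindent\textbf{Step 1. The reference process.}
We construct a chain $\wt\La$ cycle by cycle. The $n$-th cycle starts at time $T_n$ and is frozen at a point $z_n$. At that time, level $j$ holds a vector $G_n^j$ and a matrix $\Sigma_n^j$. Initially $T_0=0$, $z_0=z$, $G_0^j=0$ and $\Sigma_0^j=0$. Let $\HH_n$ be generated by $(B,\mathcal N)$ up to $T_n$ and the auxiliary randomness used in cycles $0,\dots,n-1$.

From time $T_n$, drive $\wt\La$ by $\mathcal N$ with parameter $z_n$ for one cycle. Denote this cycle by $e_n=(e_n(a))_{a\le\tau_n}$, and let $T_{n+1}=T_n+\tau_n$. For $a\le\tau_n$ put
\begin{gather*}
D_n(a)=\alpha\int_0^ab(z_n,e_n(s))\d s,\qquad U_n(a)=\sqrt v\int_0^a\sigma(z_n,e_n(s))\d B_{T_n+s},\\
A_n(a)=v\int_0^a(\sigma\sigma^*)(z_n,e_n(s))\d s,\qquad A_n=A_n(\tau_n\wedge\ell).
\end{gather*}
Given $\HH_n$, $e_n$ is a cycle with law $\p_{i_0}^{z_n}$, independent of the future increments of $B$. Given $\HH_n$ and $e_n$, we thus have $U_n(a)\sim N(0,A_n(a))$. Also $A_n\le\varrho^2I$ with $\varrho=K_2\delta$.

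We say that level $j$ is \emph{emptied} at $T_{n+1}$ if $\lfloor T_{n+1}/M_j\rfloor>\lfloor T_n/M_j\rfloor$. In that case put $\Sigma_{n+1}^j=0$. Otherwise put $\Sigma_{n+1}^j=(\Sigma_n^j+A_n)\wedge\varrho^2$. Now apply the splitting formula, each time with fresh randomness, to write
\[
U_n(\tau_n)=\sum_{j=0}^JV_n^j,\qquad G_n^j+V_n^j=G_{n+1}^j+H_n^j\quad(1\le j\le J).
\]
In the first splitting, $V_n^j$ is assigned covariance $w_jA_n$ for $j\ge1$, and $V_n^0$ the remainder of $A_n(\tau_n)$. In the second, $G_{n+1}^j$ and $H_n^j$ are assigned the covariances $w_j\Sigma_{n+1}^j$ and $w_j(\Sigma_n^j+A_n-\Sigma_{n+1}^j)$. Finally put
\[
z_{n+1}=z_n+D_n(\tau_n)+V_n^0+\sum_{j=1}^JH_n^j.
\]

For $T_n\le t<T_{n+1}$ write $n(t)=n$, $a(t)=t-T_n$ and $z(t)=z_n$. Let $\wt Z$ solve \eqref{Z} from $z$ with $\wt\La$ in place of $\La$, and define
\[
R_t=\alpha\int_0^t\big(b(\wt Z_s,\wt\La_s)-b(z(s),\wt\La_s)\big)\d s+\sqrt v\int_0^t\big(\sigma(\wt Z_s,\wt\La_s)-\sigma(z(s),\wt\La_s)\big)\d B_s.
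\]
The quantity $z_n+\sum_jG_n^j$ changes by $D_n(\tau_n)+U_n(\tau_n)$ in cycle $n$. Hence, with $n=n(t)$ and $a=a(t)$,
\begin{equation}\label{decomp}
\wt Z_t=z_n+\sum_jG_n^j+U_n(a)+D_n(a)+R_t.
\end{equation}

Let $\zeta$ be the separation time of $\La$ and $\wt\La$, so that $Z=\wt Z$ on $[0,\zeta]$. Define
\begin{gather*}
\chi=\inf\{t:\ a(t)\ge\ell\ \text{ or }\ T_{n(t)}\ge M\},\\
\varsigma=\inf\{t\ge\zeta\wedge\chi:\La_t=i_0\}\wedge\big((\zeta\wedge\chi)+L\big).
\end{gather*}
Then $\chi\le M+\ell\le2M$ and $\varsigma\le3M$. Since $T_n\ge n$, only cycles with $n<M$ can start before $\chi$.

\medskip\noindent\textbf{Step 2. The withheld noise is Gaussian.}
Let $R_n^j$ be the value of $R$ at the last time, up to and including $T_n$, at which level $j$ was emptied. Put $R_n^j=0$ if there is no such time. Let $\G_0^j$ be trivial, and let $\G_{n+1}^j$ be generated by
\[
\G_n^j,\quad e_n,\quad(V_n^k)_{0\le k\le J,\,k\ne j},\quad(H_n^k)_{1\le k\le J},\quad R_{n+1}^j.
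\]
Then $\G_n^j\subset\HH_n$. The event $\{T_n<\chi\}$, the variables $T_n$ and $z_n$, all the matrices $\Sigma_n^k$, and
\[
y_n^j:=z_n+\sum_{k\ne j}G_n^k+R_n^j
\]
are $\G_n^j$-measurable. We claim that
\begin{equation}\label{gauss}
\text{given $\G_n^j$ and $e_n$, the law of $G_n^j$ is $N(0,w_j\Sigma_n^j)$.}
\end{equation}
The law of $e_n$ given $\HH_n$ depends only on $z_n$, so conditioning on $e_n$ in \eqref{gauss} makes no difference.

The claim is clear for $n=0$. Assume it for $n$. The law of $(V_n^k)_k$ given $\HH_n$ and $e_n$ depends only on $(z_n,e_n)$. Hence $G_n^j,V_n^0,\dots,V_n^J$ are independent Gaussian vectors given $\G_n^j$ and $e_n$. For $k\ne j$, the vector $H_n^k$ is a function of these conditioning data, of $V_n^k$ and of fresh randomness. After further conditioning on $V_n^k$ and $H_n^k$ for $k\ne j$, the sum $G_n^j+V_n^j$ therefore still has law $N(0,w_j(\Sigma_n^j+A_n))$. By the splitting property, $G_{n+1}^j$ has law $N(0,w_j\Sigma_{n+1}^j)$ given also $H_n^j$. If level $j$ is not emptied at $T_{n+1}$, then $R_{n+1}^j=R_n^j$ carries no new information. If it is emptied, then $G_{n+1}^j=0$. This proves \eqref{gauss}. In the same way, $G_n^j$ and $U_n(a)$ are independent given $\G_n^j$ and $e_n$.

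\medskip\noindent\textbf{Step 3. Moment bounds.}
Fix $m\ge2$ and let $\Xi=\sup_t\|\one_{\{t<\chi\}}(\wt Z_t-z(t))\|_m$. The event $\{n(t)=n,\,t<\chi\}$ is determined by $\G_n^j$ and $e_n$. So \eqref{decomp}, \eqref{gauss} and $\sum\sqrt{w_j}\le2$ give $\Xi\le C\delta+\sup_t\|R_{t\wedge\chi}\|_m$, which is finite by (A1). For $0\le s\le t\le2M$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{osc}
\Big\|\sup_{s\le u\le t}|R_{u\wedge\chi}-R_{s\wedge\chi}|\Big\|_m\le C\,\Xi\,\big(\alpha(t-s)+\sqrt{v(t-s)}\big).
\end{equation}
Since $vM\le\alpha M\to0$, the term involving $R$ can be absorbed. Using \eqref{gauss} once more, we obtain
\begin{equation}\label{mom}
\Xi\le C\delta,\qquad\big\|\one_{\{T_n<\chi\}}\big(|\wt Z_{T_n}-z_n|+|y_n^j-z_n|\big)\big\|_m\le C\delta.
\end{equation}

\medskip\noindent\textbf{Step 4. The last two assertions of \eqref{key}.}
Let $\mathcal E$ be the event that $\zeta>\chi$ and that no cycle starting before $\chi$ is longer than $\ell$. By \eqref{sep}, \eqref{mom} and \eqref{scales},
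\[
\p(\mathcal E^c)\le CM\delta+CM\sup_x\p_{i_0}^x(\tau>\ell)\to0.
\]
On $\mathcal E$ we have $\varsigma=\chi\ge M$ and
\[
\int_0^\varsigma\tilde b(Z_t,\La_t)\d t=\sum_n\one_{\{T_n<\chi\}}\int_0^{\tau_n}\tilde b(z_n,e_n(a))\d a+\int_0^\chi\big(\tilde b(\wt Z_t,\wt\La_t)-\tilde b(z(t),\wt\La_t)\big)\d t.
\]
By \eqref{cycle} and Lemma \ref{lem-tail}, the summands are martingale differences with bounded second moments. The sum thus has $L^2$-norm $O(\sqrt M)$. The last integral has $L^1$-norm $o(M)$ by \eqref{mom}, because $\tilde b$ is bounded and uniformly continuous in $x$, uniformly in $i$. The contribution of $\mathcal E^c$ is at most $CM\p(\mathcal E^c)=o(M)$.

\medskip\noindent\textbf{Step 5. Reduction of the first assertion.}
The event $\{\La_\varsigma\ne i_0\}$ can occur in two ways.

In the first, $\chi<\zeta$ and $\chi=T_n+\ell$ for a cycle with $\tau_n>\ell$. Then necessarily $\tau_n>L$ or $T_n+\ell<\zeta\le T_{n+1}$. Given $\HH_n$ and $e_n$, the mean of $|\wt Z_{T_n+a}-\wt Z_{T_n}|$ is at most $C(\alpha a+\sqrt{va})$ for $a\le\tau_n$. By \eqref{sep}, the probability of this alternative in cycle $n$, given $\HH_n$, is at most
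\[
\one_{\{T_n<\chi\}}\Big(C\Psi+C|\wt Z_{T_n}-z_n|\,\E_{i_0}^{z_n}[\tau;\tau>\ell]\Big).
\]
Since $\delta\,\E_{i_0}^x[\tau;\tau>\ell]\le\Psi$, \eqref{mom} bounds the total probability by $CM\Psi$.

In the second, $\zeta\le\chi$. We apply Lemma \ref{lem-g}(i) at time $\zeta$, and then the compensation formula to $\E[f(Z_\zeta,\La_\zeta);\zeta\le\chi]$. Altogether,
\begin{equation}\label{fail}
\p(\La_\varsigma\ne i_0)\le CM\Psi+C\ell\delta+C\,\E\int_0^\chi g(z(t),\wt Z_t,\wt\La_t)\d t.
\end{equation}
The first two terms are $o(\alpha M)$ by \eqref{scales}.

\medskip\noindent\textbf{Step 6. The integral in \eqref{fail}.}
Let $r_n^j$ be the least $r\ge0$ with $A_n\le K(\Sigma_n^j+r^2I)$. A level $j<J$ \emph{covers} a time $t<\chi$ if $a(t)\le\ell_j$ and $r_{n(t)}^j\le\alpha^2$. Level $J$ covers every $t<\chi$. Let $j(t)$ be the lowest level covering $t$. With $n=n(t)$, $a=a(t)$ and $j=j(t)$, formula \eqref{decomp} reads
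\[
\wt Z_t=\check Z_t+D_n(a)+(R_t-R_n^j),\qquad\check Z_t:=y_n^j+G_n^j+U_n(a).
\]
Fix a finite set $F$. We use Lemma \ref{lem-g}(ii) if $\wt\La_t\in F$, and Lemma \ref{lem-g}(iii) otherwise. This gives
\begin{align*}
g(z(t),\wt Z_t,\wt\La_t)\le{}&C_F\big(\Psi+|\wt Z_t-z(t)|^2\big)+CL^9|\wt Z_t-z(t)|^{10}+C\alpha a\one_{\{\wt\La_t\notin F\}}\\
&+C|R_t-R_n^j|+\hat g(z(t),\check Z_t,\wt\La_t).
\end{align*}
By \eqref{mom} and \eqref{scales}, the expected integral over $[0,\chi]$ of the first line is at most
\begin{equation}\label{first}
C_FM(\Psi+\delta^2)+C\alpha\delta M+C\alpha M\Upsilon(F)=\alpha M\big(C\Upsilon(F)+o(1)\big).
\end{equation}
Denote the expected integrals of the two terms in the second line by $(I)$ and $(II)$.

We first bound $(I)$. Let $M\vartheta_j$ be the expected length of the set of times $t<\chi$ not covered by level $j$, and put $\vartheta_0=2$. Between two emptyings of level $j$, Lemma \ref{lem-gauss}(i) allows at most $C\log(1/\alpha)\le C\ell$ cycles with $r_n^j>\alpha^2$. Each such cycle occupies at most $\ell$ units of time before $\chi$, and there are at most $2M/M_j$ periods between emptyings. With \eqref{levels}, this gives $\vartheta_j\le2\wedge(C\ell^2/M_j)$ for $1\le j<J$.

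For $t<\chi$, the variable $R_{n(t)}^j$ is a value of $R$ on $[(t-2M_j)^+,t]$. Also, $j(t)=j\ge2$ implies that level $j-1$ does not cover $t$. H\"older's inequality for $\d t\otimes\p$ and \eqref{osc} with $m=4$ now yield
\[
(I)\le CM\delta\sum_{j=1}^J\vartheta_{j-1}^{3/4}\big(\alpha M_j+\sqrt{vM_j}\big).
\]
We have $\sqrt{M_1}\le\ell^{3/2}$. For $j\ge2$, the identity $M_{j-1}=M_j^{3/4}$ gives $\vartheta_{j-1}^{3/4}\sqrt{M_j}\le C\ell^{3/2}M_j^{-1/16}$. Since $\sum M_j^{-1/16}\le C$ and $\sum M_j\le CM$,
\begin{equation}\label{I}
(I)\le CM(\alpha M\delta+\ell\delta^2)=o(\alpha M).
\end{equation}

To bound $(II)$, write it as
\[
\sum_{j,n}\E\Big[\one_{\{T_n<\chi\}}\int_0^{\tau_n\wedge\ell_j}\one_{\{j(T_n+a)=j\}}\,\hat g\big(z_n,\,y_n^j+G_n^j+U_n(a),\,e_n(a)\big)\d a\Big].
\]
Condition on $\G_n^j$ and $e_n$. This fixes everything except $G_n^j+U_n(a)$, which by Step 2 has law $N(0,w_j\Sigma_n^j+A_n(a))$. Since $A_n(a)\le A_n$, Lemma \ref{lem-gauss}(ii) bounds the conditional mean of the $\hat g$-term by
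\[
Cw_j^{-d/2}\Big(\int g(z_n,y,e_n(a))\,\nu_n^j(\d y)+r_n^j\Big),\qquad\nu_n^j:=N\big(y_n^j,(K+1)\Sigma_n^j\big).
\]
The measure $\nu_n^j$ is $\HH_n$-measurable, so it depends on neither $e_n$ nor $a$. In the term containing it we may therefore drop $\one_{\{j(T_n+a)=j\}}$ and apply Lemma \ref{lem-g}(ii), given $\HH_n$. By \eqref{mom}, this term contributes at most $Cw_j^{-d/2}(\Psi+\ell_j\delta^2)$ for each $n<M$.

In the other term, $r_n^j\le\alpha^2$ whenever $j(T_n+a)=j<J$. Level $J$ is not emptied before $\chi$, so $\sum_n\one_{\{T_n<\chi\}}r_n^J\le C\delta$ by Lemma \ref{lem-gauss}(i). Consequently, by \eqref{levels} and \eqref{scales},
\begin{equation}\label{II}
(II)\le CM(\Psi+\alpha^2)\sum_jw_j^{-d/2}+CM\ell\delta^2+C\ell\delta=o(\alpha M).
\end{equation}

By \eqref{fail}--\eqref{II}, $\limsup\,\sup_z\p(\La_\varsigma\ne i_0)/(\alpha M)\le C\Upsilon(F)$, with $C$ independent of $F$. Letting $F\uparrow\S$ and using Lemma \ref{lem-tail} completes the proof. \fin

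\section{Arguments of the main results}\label{argument}

We begin with the results under (L). From Section \ref{coupling} they need only the change of time and \eqref{pert}.

\medskip\noindent\textbf{Argument of Proposition \ref{prop-1}.}
Uniform continuity follows from \eqref{pert}. Assume (L). Replacing $\theta$ by $1+\theta$ and $c_3$ by $c_2+c_3$, we may suppose that $\theta\ge1$. Put $c_4=c_3/c_2$. Dynkin's formula, with localization and Fatou's lemma, gives
\begin{equation}\label{lyap}
P_t^x\theta\le\e^{-c_2t}\theta+c_4,\qquad\pi^x(\theta)\le c_4,\qquad\sup_t\E\theta(\La_t)\le\theta(i_0)+c_4,
\end{equation}
where the last bound concerns the coupled process. For a signed measure $\nu$ of total mass zero, (A5) gives $\|\nu P_t^x\|_\var\le\eta_t|\nu|(\theta)$. With $\|\nu\|_*=|\nu|(\theta)+2c_4\|\nu\|_\var$ we get
\[
\|\nu P_t^x\|_*\le(\e^{-c_2t}+2c_4\eta_t)|\nu|(\theta)+c_4\|\nu\|_\var\le\tfrac12\|\nu\|_*
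\]
for some $t$ independent of $x$. Iterating with $\nu=\one_{\{i\}}-\pi^x$ proves the first bound in \eqref{loglip}. The second follows from \eqref{pert}, used with this exponential rate and $t=\lambda^{-1}\log(\e/|x-y|)$ when $0<|x-y|\le1$. \fin

\noindent\textbf{Argument of Theorem \ref{thm-1}.}
Again take $\theta\ge1$. We first prove
\begin{equation}\label{resid}
\Big\|\sup_{t\le T}\Big|\int_0^t\tilde b(X_s^\ea,Y_s^\ea)\d s\Big|\Big\|_m\le C\big(\sqrt\alpha+\sqrt{\veps\alpha}\,\log^2(\e/\alpha)\big).
\end{equation}
Let $H=1+(m/\lambda)\log(1/\alpha)$ and $\Phi(x,\cdot)=\int_0^HP_s^x\tilde b(x,\cdot)\d s$. By \eqref{loglip},
\[
|P_s^x\tilde b(x,\cdot)|\le C(1\wedge\theta\e^{-\lambda s})\le C\theta^{1/m}\e^{-\lambda s/m}.
\]
Together with \eqref{pert}, this gives
\begin{gather*}
|\Phi|\le C(H\wedge\theta^{1/m}),\qquad|Q(x)\Phi(x,\cdot)+\tilde b(x,\cdot)|\le C\alpha\theta^{1/m},\\
|\tilde b(x,i)-\tilde b(y,i)|+H^{-1}|\Phi(x,i)-\Phi(y,i)|\le C(H|x-y|+\alpha).
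\end{gather*}
The variables
\[
\Delta_n=\Phi(Z_n,\La_{n+1})-\Phi(Z_n,\La_n)-\int_n^{n+1}Q(Z_s)\Phi(Z_n,\cdot)(\La_s)\d s
\]
are martingale differences, and
\begin{equation}\label{block}
\int_n^{n+1}\tilde b(Z_s,\La_s)\d s=\Delta_n+\Phi(Z_n,\La_n)-\Phi(Z_{n+1},\La_{n+1})+E_n,
\end{equation}
where
\[
E_n=\int_n^{n+1}\big(\tilde b(Z_s,\cdot)+Q(Z_s)\Phi(Z_n,\cdot)\big)(\La_s)\d s+\Phi(Z_{n+1},\La_{n+1})-\Phi(Z_n,\La_{n+1}).
\]
The preceding bounds, (A3), \eqref{Z} and \eqref{lyap} give $\|E_n\|_m\le CH^2(\alpha+\sqrt v)$. Then \eqref{block} and \eqref{lyap} give $\|\Delta_n\|_m\le C$. Sum \eqref{block} over $n$, multiply by $\alpha$, and apply Burkholder's inequality. The left side of \eqref{resid} is at most $C(\sqrt\alpha+\alpha H+H^2(\alpha+\sqrt v))$, which proves \eqref{resid}.

Since $\int_{0+}\d r/\omega(r)=\infty$, Osgood's criterion gives uniqueness for \eqref{ode}. By \eqref{resid} and (A1), $u(t)=|X_t^\ea-\bar X_t|$ satisfies
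\[
u(t)\le\xi+K_4\int_0^t\omega(u(s))\d s\quad(t\le T)
\]
for a random variable $\xi\ge0$ with $\|\xi\|_m\le C\sqrt{\veps+\alpha}$. Put $\iota=\e^{-K_4T}$. If $\e\,\xi^\iota\le1$, comparison with $y'=K_4y\log(\e/y)$ gives $u\le\e\,\xi^\iota$. Otherwise use $u\le\xi+K_4T$. In both cases $u\le\xi+C\xi^\iota$ on $[0,T]$, and \eqref{rate} follows. If $\bar b$ is Lipschitz, use Gronwall's inequality instead. \fin

\noindent\textbf{Argument of Example \ref{exam-1}.}
Conditions (A1)--(A3) are immediate. The function $\theta(n)=(3/2)^n$ satisfies $Q(x)\theta\le-\theta/3+7$ and has finite sublevel sets. Also $\inf_xP_1^x(n,0)>0$ for every $n$. Harris' theorem \cite{HM} states that a geometric drift condition, together with a minorization on a sufficiently large sublevel set, implies exponential convergence in the $(1+\theta)$-weighted norm, with constants depending only on these two conditions. Hence (A5) and (L) hold with a multiple of $\theta$.

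Put $s(x)=\sum_nnq_{0n}(x)\in[2,4]$. Then $\pi_0^x=1/(1+s(x))$ and $\bar b=(s-2)/(1+s)$. So $\bar b$ is nondecreasing and vanishes on $(-\infty,0]$. For $0<x<1$ we have $s(x)-2\ge\int_0^x\log_2(1/u)\d u$, whence $\bar b(x)\ge\frac15x\log(1/x)$.

Let $\alpha=\veps^2$, so that the right side of \eqref{resid} is $O(\veps)$. With probability bounded away from zero, $W\ge2$ on $[T/2,T]$ and the supremum in \eqref{resid} is less than $\sqrt\veps$. On this event $X_t^\ea>\sqrt\veps+\int_{T/2}^t\bar b(X_s^\ea)\d s$ on $[T/2,T]$. Comparison with $y'=\frac15y\log(1/y)$, $y(T/2)=\sqrt\veps$, gives $X_T^\ea\ge\veps^{\frac12\exp(-T/10)}$. \fin

\noindent\textbf{Argument of Proposition \ref{prop-2}.}
Pass to the given subsequence and put $\delta_k=\sqrt{\veps_k\alpha_k\ell_k}$. Since $t\eta_t\to0$, the hypothesis gives $\alpha_k\ell_k^3\to0$. As $\veps_k\ell_k^2\to c^2$, it follows that
\begin{equation}\label{c-scales}
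\ell_k\delta_k\le C\eta_{\ell_k},\quad\ell_k\delta_k^2/\alpha_k\to c^2,\quad\alpha_k\ell_k=o(\delta_k),\quad\delta_k+\sqrt{\alpha_k}=o(\sqrt{\veps_k}).
\end{equation}
By log-convexity, $\psi(t)=\eta_0/\eta_t$ is increasing and submultiplicative. Put
\[
\mu=2+2\log\psi(1),\qquad N_k=\lceil2\mu/\alpha_k\rceil,\qquad m_k=\ell_k+2N_k,\qquad\gamma_k=\frac{2^{-k}}{m_k\psi(m_k)}.
\]
After thinning and relabelling the sequence, we may assume the following: the intervals $I_k=(\sqrt{\veps_k},4\sqrt{\veps_k})$ are disjoint, $\ell_k\ge1$, the $N_k$ increase, and
\[
\veps_k/\veps_{k-1}\to0,\qquad\alpha_kN_{k-1}=o(\sqrt{\veps_k}),\qquad\sum\nolimits_k\ell_k\delta_k\le1,
\]
with $\veps_k$ decreasing.

\medskip\noindent\textbf{Step 1. The system.}
The state space consists of $i_0=0$ and, for each $k$, two directed paths: \emph{corridor} $k$, with $\ell_k$ states, and \emph{trap} $k$, with $2N_k$ states. Along each path the chain moves forward at rate $\mu$, and from the last state it moves to $0$ at rate $\mu$. Write $\sin^\pm$ for the positive and negative parts of $\sin$, and let
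\[
\rho_k^+(x)=\big(\delta_k\sin^+(x/\delta_k)\big)\wedge\mathrm{dist}(x,I_k^c),\qquad\rho_k^-(x)=\delta_k\sin^-(x/\delta_k).
\]
For a small constant $w>0$, the remaining jumps are:
\begin{itemize}
\item from $0$ to the first state of corridor $k$, at rate $w(\rho_k^+(x)+\gamma_k)$;
\item from $0$ to the first state of trap $k$, at rate $w\gamma_k$;
\item from each state of corridor $k$ to the first state of trap $k$, at rate $\rho_k^-(x)$.
\end{itemize}
Let $b=1$ on the first half of each trap, $b=-1$ on the second half, and $b=0$ elsewhere. The functions $\rho_k^\pm$ are $1$-Lipschitz, and at each point at most one $\rho_k^+$ is nonzero. Hence (A1)--(A3) hold.

\medskip\noindent\textbf{Step 2. Verification of (A5).}
Let $\Gamma_n$ be a sum of $n$ independent exponential variables of rate $\mu$. Since $\psi(t)\le\psi(1)^{1+t}$,
\[
\Gamma_n\psi(\Gamma_n)\le\psi(1)\,n\psi(n)\,\e^{\frac\mu2(\Gamma_n-n)^+},\qquad\E\e^{\frac\mu2(\Gamma_n-n)}=(2\e^{-\mu/2})^n\le1.
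\]
So $\E[\Gamma_n\psi(\Gamma_n)]\le Cn\psi(n)$. Freeze $x$. From any state of corridor or trap $k$, the hitting time $\tau^\circ$ is stochastically dominated by $\Gamma_{m_k}$. If $\rho_k^+(x)>0$, then $\rho_k^-(x)=0$, and from the first state of corridor $k$ this time has the law of $\Gamma_{\ell_k}$.

Use the notation $h,\bar h,u,\bar u$ from the argument of Lemma \ref{lem-tail}. By \eqref{c-scales}, for small $w$ and all $x$,
\[
\int_0^\infty\psi h\le Cw\Big(\sup_k\delta_k\ell_k\psi(\ell_k)+\sum_k\gamma_km_k\psi(m_k)\Big)\le\frac12.
\]
In particular the chain is positive recurrent, so \eqref{renew} holds. Since $\psi\bar h\le1/2$, submultiplicativity and \eqref{renew} give $\sup_{[0,t]}\psi|\bar u|\le\frac12+\frac12\sup_{[0,t]}\psi|\bar u|$. Hence $|\bar u|\le1/\psi$.

For $i\ne0$ let $h_i(t)=\sum_{l\ne0}q_{0l}(x)\p_l^x(\La_t=i,\tau^\circ>t)$. The last exit decomposition gives $P_t^x(0,i)=(u*h_i)(t)$ and $\pi_i^x=\pi_0^x\int_0^\infty h_i$. Summing over $i$,
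\[
\|P_t^x(0,\cdot)-\pi^x\|_\var\le|\bar u(t)|+(|\bar u|*h)(t)+\bar h(t)\le2/\psi(t).
\]
The strong Markov property at $\tau^\circ$ now yields $\|P_t^x(i,\cdot)-\pi^x\|_\var\le2\E_i^x[\psi(\tau^\circ)]/\psi(t)$. The expectation is bounded in $x$ for each $i$, so (A5) holds. The balance equations show that $\pi^x$ is constant along each trap. Hence $\bar b\equiv0$.

\medskip\noindent\textbf{Step 3. Failure of averaging.}
Let $(X,Y)$ be the process with parameters $(\veps_k,\alpha_k)$, and drop the index $k$ from $\veps,\alpha,\ell,\delta$. Suppose, for a contradiction, that $\sup_{t\le3}|X_t|\to0$ in probability.

Let $\zeta$ be the first entrance time into a trap of index at least $k$. After $\zeta$, the drift equals $1$ for a time which dominates $\alpha\Gamma_{N_k}$, and this exceeds $1$ with probability tending to one. Our supposition therefore implies
\begin{equation}\label{notrap}
\p(\zeta\le2)\to0.
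\end{equation}

Let $\Phi$ vanish outside the traps, and let it equal $\mu^{-1}\min(l,2N_j-l)$ at the state of trap $j$ reached after $l$ forward steps. Then $Q(x)\Phi=b$. The martingale $\alpha\Phi(Y_{t\wedge\zeta})-\int_0^{t\wedge\zeta}b(Y_s)\d s$ has predictable quadratic variation at most $\alpha t$, and $\Phi(Y_{t\wedge\zeta})\le N_{k-1}$. By \eqref{notrap} and \eqref{c-scales},
\begin{equation}\label{BM}
\sup_{t\le2}|\veps^{-1/2}X_t-W_t|\to0\quad\text{in probability}.
\end{equation}
Thus $\zeta'=\zeta\wedge\inf\{t:X_t\ge\sqrt{\veps_{k-1}}\}$ satisfies $\p(\zeta'\le1)\to0$. Before $\zeta'$, the rates $\rho_j^+(X_t)$ with $j<k$ vanish, and a visit to a corridor $j\ge k$ ends either at $0$ or at time $\zeta$. Multiplying the rates of departure from $0$ by the mean durations of the ensuing visits, we get
\begin{equation}\label{away}
\E\int_0^{1\wedge\zeta'}\one_{\{Y_t\ne0\}}\d t\le w\sum_j(\delta_j\ell_j+2\gamma_jm_j)\le3w.
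\end{equation}

For $s\le1$, the increment of $X/\delta$ over a time $\alpha\ell s$ is an $N(0,s)$ variable independent of the past, plus an error of size at most $\alpha\ell/\delta=o(1)$. Let
\[
a_0=\inf\big\{\E\sin^+(y+W_s):\ y\in\R,\ (4\mu)^{-1}\le s\le1\big\}>0,\qquad a_1=a_0\int_0^1\p(2<W_t<3)\d t.
\]
Conditioning at time $t-\alpha\ell$ and using \eqref{BM} and $\delta=o(\sqrt\veps)$, we find that $\liminf\E\rho_k^+(X_t)/\delta\ge a_0\p(2<W_t<3)$ for $0<t\le1$. The constant $a_1$ does not depend on $w$, so we may require $3w\le a_1/2$. By \eqref{away} and Fatou's lemma, the expected number of entrances into corridor $k$ before $1\wedge\zeta'$ is at least
\[
\frac w\alpha\,\E\int_0^{1\wedge\zeta'}\rho_k^+(X_t)\one_{\{Y_t=0\}}\d t\ge\frac{w\delta}\alpha\Big(\frac{a_1}2-o(1)\Big).
\]

Condition on the past at one of these entrances. The chain leaves the corridor within time $\alpha\ell/(2\mu)$ with probability at most $\p(\Gamma_\ell\le\ell/(2\mu))+\ell\delta=o(1)$. At each elapsed time between $\alpha\ell/(4\mu)$ and $\alpha\ell/(2\mu)$, the mean of $\rho_k^-(X)$ is at least $\delta(a_0-o(1))$, and $\rho_k^-\le\delta$. By the compensation formula, this visit ends in trap $k$ within time $\alpha\ell/(2\mu)$ with probability at least $(a_0-o(1))\ell\delta/(4\mu)$. At most one visit begun before $\zeta'$ can end in this way. Therefore
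\[
\liminf_k\p(\zeta\le2)\ge\frac{wa_0a_1}{8\mu}\lim_k\frac{\ell\delta^2}\alpha=\frac{wa_0a_1c^2}{8\mu}>0,
\]
which contradicts \eqref{notrap}. \fin

\noindent\textbf{Argument of Theorem \ref{thm-2}.}
\emph{Sufficiency.} Fix $T$, and let $\Pi$ be the projection onto the closed ball with centre $x_0$ and radius $K_2T+1$. All solutions of \eqref{ode} stay inside this ball up to time $T$, and so does $X^\ea$ with probability tending to one. Replacing $Q$ by $Q\circ\Pi$ preserves (A2), (A3) and (A5). We may thus use the results of Section \ref{coupling}.

Let $N=\lceil2T/(\alpha M)\rceil$. Apply Lemma \ref{lem-key} $N$ times in succession, each time with fresh auxiliary randomness, and stop early if a round ends away from $i_0$. By the strong Markov property and \eqref{key}, the probability of stopping early is $N\cdot o(\alpha M)=o(1)$. The expected number of rounds shorter than $M$ is $o(N)$. With probability tending to one, the rounds therefore cover $[0,T/\alpha]$.

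The absolute values of the integrals of $\tilde b(Z,\La)$ over the rounds have total mean $N\cdot o(M)=o(1/\alpha)$. An incomplete round contributes at most $CM=o(1/\alpha)$. Returning to the original time scale and adding the stochastic integral, we obtain
\[
\sup_{t\le T}\Big|X_t^\ea-x_0-\int_0^t\bar b(X_s^\ea)\d s\Big|\to0\quad\text{in probability}.
\]
Since $\bar b$ is bounded and continuous, the Arzel\`a--Ascoli theorem shows that any sequence of paths along which this supremum tends to zero has a subsequence converging to an element of $\mathcal X_T$. This proves \eqref{AP}.

\emph{Necessity.} In each case we assume that the stated condition fails and verify the hypothesis of Proposition \ref{prop-2}.

In case (a), take $c=1$. Along a subsequence, $u_k=(\alpha_k\ell_k^3)^{1/2}\to0$, and we may assume that $\sum u_k\le1$. The function $\eta_t=\sum_ku_k\ell_k^{-1}\e^{-t/\ell_k}$ is positive, decreasing, integrable and at most $1$. It is log-convex, being a sum of log-convex functions. Finally, $\eta_{\ell_k}^2\ge\e^{-2}\alpha_k\ell_k$.

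In case (b), take $c=1$. Along a subsequence $\alpha_k\ell_k^{2p+1}$ is bounded, which is the required estimate.

In case (c), $\veps_k^{-\beta/2}=O(\log(1/\alpha_k))$ along a subsequence. For small $c$ and large $k$ we then have $\eta_{\ell_k}^2\ge\sqrt{\alpha_k}\ge\alpha_k\ell_k$.

The rates in (b) and (c) are log-convex, so Proposition \ref{prop-2} applies in all three cases. \fin

\end{document}
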